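\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\bf A Parity Theorem for Colorings of Flat Virtual Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em We evaluate, modulo $16$, the number of four-colorings of a flat virtual link diagram with two components. It follows that such a diagram is colorable with at most four colors unless the number of crossings between its components is congruent to $1$ modulo $4$. Both the exception and the number four are best possible. As a consequence, if the defining $2$-factor of a permutation graph lies in no cycle double cover, then the order of the graph is congruent to $2$ modulo $8$.}

\section{Introduction}

In this paper we take up a problem posed by Kauffman in Section 5 of \cite{K}: decide which flat virtual diagrams can be colored. In a coloring, a strand changes color at every flat crossing, and just two colors meet at each flat crossing. The number of colorings of a diagram $D$ with $n$ available colors is the {\em shadow bracket} $[D]_n$.

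Two colors suffice for every knot diagram, so the problem begins with two components. Kauffman gives two diagrams of two components that no number of colors will color. One is the flat virtual Hopf link, with one crossing. The other comes from the Petersen graph and has five crossings. We show that the numbers one and five belong to a general law. If $D$ has two components, and $m$ flat crossings lie between them, then
$$[D]_4 \equiv 4m(m-1) \pmod{16}.$$
The order of the crossings plays no role in this formula, and neither do the self-crossings of the components. When $m\equiv 3 \pmod 4$ the right side is not zero, and so $D$ is colorable. Even values of $m$ need only two colors, and for every $m \equiv 1 \pmod 4$ there is an uncolorable diagram. See Theorems 1 and 2 of Section 3.

\bigbreak

Graph theorists know these colorings as {\em compatible circuit decompositions} of $4$-regular graphs \cite{FGJ}, or as cycle double covers of a cubic graph that contain a given $2$-factor. A necessary condition on small edge cuts is known to be sufficient for planar graphs \cite{Fl}, for $4$-regular graphs with no $K_5$ minor \cite{FZ}, and for cubic graphs with no Petersen minor \cite{AGZ}. It was conjectured that, for highly enough connected graphs, the Petersen graph is the only obstruction. Brinkmann, Goedgebeur, H\"agglund and Markstr\"om found cyclically $5$-edge-connected counterexamples with $34$ vertices \cite{BGHM}, and H\"agglund and Hoffmann-Ostenhof gave an infinite family with $24k+10$ vertices \cite{HH}. These are permutation graphs, that is, diagrams with two components and no self-crossings. All their orders are congruent to $2$ modulo $8$. Our theorem shows that this is forced. It needs no hypothesis on minors or connectivity.

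\bigbreak

The proof counts the nonsingular matrices in a family of symmetric matrices over $\F_2$. The description of the smoothings of a $4$-regular graph by such matrices is due to Cohn and Lempel \cite{CL}, and was developed by Bouchet \cite{B} and Traldi \cite{T}. Taking the colors in an elementary abelian $2$-group, so that the coloring rule becomes linear algebra, is also a feature of the recent work on the cycle double cover conjecture \cite{O} and on Sabidussi's compatibility conjecture \cite{U}. We use no results from these papers. The count modulo $4$ is, to our knowledge, new.

\bigbreak

Our result falls short of the full classification asked for in \cite{K}. It determines exactly which values of $m$ guarantee a coloring of a two-component diagram. It does not separate the colorable from the uncolorable diagrams when $m\equiv 1 \pmod 4$, and it does not treat three or more components.

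\bigbreak

Here is the plan of the paper. Section 2 recalls the coloring rules. Section 3 states the theorems and proves the congruence, together with a companion congruence for knots in which the odd crossings of \cite{K} reappear. Section 4 contains the examples that show sharpness. Section 5 translates the results to cubic graphs.

\section{Flat Virtual Diagrams and the Shadow Bracket}

A {\em flat virtual diagram} is a generic collection of closed curves in the plane, with each double point marked as either flat or virtual. Colors pass unchanged through virtual crossings, so from now on {\em crossing} means flat crossing. An {\em arc} is a piece of a component running from one crossing to the next. Each crossing has two {\em passages}, one for each strand through it. The {\em Gauss code} lists the passages along each component in cyclic order. Every such code is the code of a flat virtual diagram. A crossing is {\em mixed} if its passages lie on different components, and is a {\em self-crossing} otherwise.

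\bigbreak

An {\em $n$-coloring} assigns one of $n$ colors to each arc, subject to the following rule. {\em At each crossing there are two distinct colors $a$ and $b$ such that each of the two strands has the color $a$ on one side of the crossing and the color $b$ on the other side.} The shadow bracket $[D]_n$ is the number of $n$-colorings of $D$. We call $D$ {\em colorable} if $[D]_n\neq 0$ for some $n$. These notions depend only on the Gauss code. They are properties of diagrams, and are not preserved by the flat Reidemeister moves.

\bigbreak

\noindent {\bf Theorem 0 \cite{K}.} If every component of $D$ has an even number of passages, then $D$ has a $2$-coloring. This applies to all knots, and to all two-component diagrams with an even number of mixed crossings.

\bigbreak

\noindent {\bf Proof.} Alternate the two colors along each component. For the last sentence, note that a self-crossing contributes two passages to its component. $\hfill\Box$

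\section{The Shadow Bracket at Four Colors}

\noindent {\bf Theorem 1.} Let $D$ be a flat virtual diagram with two components, $m$ mixed crossings and any number of self-crossings. Then
$$[D]_4\equiv 4m(m-1) \pmod{16}.$$

\bigbreak

\noindent {\bf Theorem 2.} Consider the two-component diagrams with $m$ mixed crossings.
\begin{enumerate}
\item If $m$ is even, all of them have a $2$-coloring.
\item If $m\equiv 3 \pmod 4$, all of them have a $4$-coloring, and at least one has no $3$-coloring.
\item If $m\equiv 1 \pmod 4$, at least one of them is uncolorable, and it can be chosen to have no self-crossings.
\end{enumerate}

\bigbreak

Two crossings of a knot diagram are {\em interlaced} if their passages alternate in the Gauss code. A crossing is {\em odd}, in the sense of \cite{K}, exactly when it is interlaced with an odd number of crossings.

\bigbreak

\noindent {\bf Theorem 3.} Let $K$ be a flat virtual knot diagram with $c$ crossings and $q$ interlaced pairs of crossings. Then
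$$[K]_4\equiv 4(-1)^{c+q} \pmod{16}.$$

\bigbreak

We prepare the proofs with three lemmas. The first two cover knots and two-component diagrams at the same time.

\bigbreak

Number the crossings $1,\dots,c$. Orient each component and give it a base point in the interior of an arc, so that its passages are linearly ordered. Define $\varphi\in\F_2^c$ by setting $\varphi_i=1$ if and only if $i$ is mixed. Define a $c\times c$ matrix $M$ over $\F_2$ as follows. Put $M_{ii}=0$. For $i\ne j$, let $M_{ij}$ be the number, modulo $2$, of pairs consisting of a passage through $i$ and an earlier passage through $j$ on the same component.

The matrix $M$ is symmetric. Indeed, $M_{ij}+M_{ji}$ counts all pairs of passages through $i$ and $j$ that lie on a common component. Each component has $\varphi_i$ passages through $i$, modulo $2$, and so contributes $\varphi_i\varphi_j$. For two components the total is $2\varphi_i\varphi_j=0$. For a knot we have $\varphi=0$, and $M_{ij}=1$ says that $i$ and $j$ are interlaced.

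We take the four colors to be the elements of the field $\F_4$.

\bigbreak

\noindent {\bf Lemma 1.} For a two-component diagram, $[D]_4=4N$, where $N$ is the number of pairs $(x,t)\in \F_4^c\times \F_4$ such that, with $p=Mx+t\varphi$,
\begin{equation}
\varphi\cdot x=0, \qquad \mbox{and}\qquad x_i\neq 0, \quad p_i\in\{0,x_i\}\quad \mbox{for all } i.
\end{equation}
For a knot the same statement holds with the variable $t$ omitted.

\bigbreak

\noindent {\bf Proof.} Given a coloring, let $x_i\ne 0$ be the sum of the two colors at the crossing $i$. A strand that passes through $i$ has $x_i$ added to its color. Hence the coloring is determined by $x$ and by the colors $t_1,t_2$ at the base points.

Conversely, choose $t_1,t_2$ and nonzero $x_i$, and propagate colors from the base points by this rule. Each self-crossing is passed twice, so on either component the color returns to its initial value if and only if $\varphi\cdot x=0$.

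Let $a$ and $a'$ be the colors that enter the two passages through $i$. The coloring rule at $i$ says that $\{a,a+x_i\}=\{a',a'+x_i\}$, that is, $a+a'\in\{0,x_i\}$. Put $t=t_1+t_2$. By the definition of $M$, the sum $a+a'$ equals $p_i$ at a mixed crossing and $p_i+x_i$ at a self-crossing. In both cases the rule becomes $p_i\in\{0,x_i\}$.

Each value of $t$ comes from four pairs $(t_1,t_2)$. For a knot there is a single base color, which is unconstrained. $\hfill\Box$

\bigbreak

From here on, $M$ may be any symmetric matrix over $\F_2$ with zero diagonal, and $\varphi$ any vector. For $\eps\in\F_2^c$ put
$$T(\eps)=\left(\begin{array}{cc} M+\diag(\eps) & \varphi\\ \varphi^{T} & 0\end{array}\right).$$
In the case of a knot, omit the last row and column. We define three counts.
\begin{itemize}
\item $\tau$ is the number of $\eps$ for which $T(\eps)$ is nonsingular.
\item $\tau_i$ is the corresponding number for the data obtained by deleting the index $i$ from $M$ and $\varphi$.
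\item $\alpha_i$ is the number of choices of $\eps'=(\eps_j)_{j\neq i}$ for which $T(\eps)$ is nonsingular for {\em both} values of $\eps_i$.
\end{itemize}
The determinant of an empty matrix is $1$.

\bigbreak

\noindent {\bf Lemma 2.} We have $\tau=\tau_i+2\alpha_i$ for every $i$, and
$$N\equiv (1-2c)\,\tau+2\sum_{i=1}^c\alpha_i \pmod 4.$$

\bigbreak

\noindent {\bf Proof.} Fix $i$ and $\eps'$. Let $T_0$ and $T_1$ be the matrices $T(\eps)$ with $\eps_i=0$ and $\eps_i=1$. Let $d_0$ and $d_1$ be their determinants, and let $d_\infty$ be the determinant obtained after deleting row $i$ and column $i$. Expansion along row $i$ gives $d_0+d_1=d_\infty$ in $\F_2$. Regarding these determinants as the integers $0$ and $1$, we have
$$d_0+d_1=d_\infty+2d_0d_1.$$
Summing over $\eps'$ proves the first formula.

\bigbreak

For the second, write $\chi(\cdot)$ for the indicator of a condition. The condition on the index $i$ in (1) has the indicator
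$$\chi(p_i=0)+\chi(p_i=x_i)-2\,\chi(x_i=p_i=0).$$
Multiply these expressions over all $i$, expand, and sum over the pairs $(x,t)$ with $\varphi\cdot x=0$. Consider a term in which the third summand is chosen $s$ times. It equals $(-2)^s$ times the number of solutions in $\F_4$ of a homogeneous linear system with coefficients in $\F_2$. That number is a power of $4$, and it is $1$ exactly when the system has only the zero solution over $\F_2$. Modulo $4$ we therefore need only the terms with $s\le 1$ whose systems have no nonzero solution.

The systems with $s=0$ define the kernels of the matrices $T(\eps)$. These terms contribute $\tau$.

A system with $s=1$ is specified by $i$ and $\eps'$, and its solution space is $\ker T_0\cap\ker T_1$. This space is zero if $T_0$ or $T_1$ is nonsingular. Suppose that both are singular, and choose nonzero vectors $u\in\ker T_0$ and $v\in \ker T_1$. The matrices are symmetric and differ only in the entry $(i,i)$, so
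$$0=u^TT_1v=u^TT_0v+u_iv_i=u_iv_i .$$
Thus one of $u,v$ has $i$-th coordinate zero, and that vector lies in both kernels.

Hence the system has only the zero solution exactly when $d_0+d_1-d_0d_1=1$. For a given $i$ this happens for $\tau-\alpha_i$ choices of $\eps'$. We conclude that
$$N\equiv \tau-2\sum_i(\tau-\alpha_i)\pmod 4. \eqno\Box$$

\bigbreak

\noindent {\bf Lemma 3.} Let $L$ be a symmetric $r\times r$ matrix over $\F_2$, and put $L_\eps=L+\diag(\eps)$.
\begin{enumerate}
\item The number of $\eps\in\F_2^r$ for which $L_\eps$ is nonsingular is odd.
\item Let $\psi\in\F_2^r$ have $w$ nonzero entries. The number of $\eps$ for which $L_\eps$ and $L_\eps+\psi\psi^T$ are both nonsingular is congruent to $w+1$ modulo $2$.
\end{enumerate}

\bigbreak

\noindent {\bf Proof.}
\begin{enumerate}
\item The polynomial $\det L_\eps$ has degree at most one in each $\eps_j$, and the coefficient of $\eps_1\cdots\eps_r$ is $1$. Every other monomial takes the value $1$ an even number of times on $\F_2^r$.

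\item Suppose that $L_\eps$ is nonsingular, with inverse $G$. Since $G$ is symmetric, the off-diagonal terms of $\psi^TG\psi$ cancel in pairs. Hence
$$\det(L_\eps+\psi\psi^T)=1+\psi^TG\psi=1+\sum_{j:\,\psi_j=1}G_{jj}.$$
The number we want, modulo $2$, is the sum of this expression over all $\eps$ with $L_\eps$ nonsingular. By the first part, the constant term contributes $1$.

By Cramer's rule, $G_{jj}$ is the principal minor of $L_\eps$ obtained by deleting the index $j$. This minor does not involve $\eps_j$. Whenever it equals $1$, exactly one value of $\eps_j$ makes $L_\eps$ nonsingular. So the sum of the $G_{jj}$ counts the choices of $(\eps_k)_{k\ne j}$ for which the minor is $1$, and this count is odd by the first part. Each of the $w$ indices $j$ therefore contributes $1$. $\hfill\Box$
\end{enumerate}

\bigbreak

\noindent {\bf Proof of Theorem 1.} We show that $N\equiv m(m-1) \pmod 4$ for all data $(M,\varphi)$ in which $\varphi$ has $m$ nonzero entries.

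\bigbreak

First let $i$ be an index with $\varphi_i=1$, and let $\psi$ be the vector obtained from $\varphi$ by deleting that entry. For each $j\neq i$ with $\varphi_j=1$, add row $i$ of $T(\eps)$ to row $j$, and add column $i$ to column $j$. Afterwards the last row and the last column each have a single nonzero entry, in position $i$. Expanding along them gives
$$\det T(\eps)=\det\left(L+\diag(\eps')+\eps_i\,\psi\psi^T\right),$$
where $L$ is the symmetric matrix with entries
$$L_{jk}=M_{jk}+\psi_jM_{ik}+\psi_kM_{ij}\qquad (j,k\ne i).$$
The vector $\psi$ has $m-1$ nonzero entries. The second part of Lemma 3 now gives
\begin{equation}
\alpha_i\equiv m \pmod 2 \qquad \mbox{whenever } \varphi_i=1.
\end{equation}

Next we claim that
\begin{equation}
\tau\equiv m(m+1) \pmod 4.
\end{equation}
If $m=0$, the last row of $T(\eps)$ vanishes and $\tau=0$. If $m>0$, choose $i$ with $\varphi_i=1$. By Lemma 2, formula (2) and induction on $m$,
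$$\tau=\tau_i+2\alpha_i\equiv (m-1)m+2m=m(m+1) \pmod 4.$$

Now let $i$ be an index with $\varphi_i=0$. Deleting it does not change $m$, so (3) gives $2\alpha_i=\tau-\tau_i\equiv 0 \pmod 4$.

By (3) the number $\tau$ is even. Substituting these values into Lemma 2, we find
$$N\equiv \tau+2m\cdot m\equiv m(m+1)+2m^2\equiv m(m-1)\pmod 4.$$
The last step holds because the difference is $2m(m+1)$. The Theorem follows from Lemma 1. $\hfill\Box$

\bigbreak

\noindent {\bf Proof of Theorem 3.} Here $T(\eps)=M+\diag(\eps)$. Fix $i$. Let $L$ be the matrix $M$ with the index $i$ deleted, and let $\psi$ be row $i$ of $M$ with its diagonal entry deleted. The number $w_i$ of nonzero entries of $\psi$ is the number of crossings interlaced with $i$.

In the notation of Lemma 2 we have $d_\infty=\det L_{\eps'}$. Taking the Schur complement of the diagonal entry $1$ gives $d_1=\det(L_{\eps'}+\psi\psi^T)$. The condition $d_0=d_1=1$ is equivalent to $d_1=1$ and $d_\infty=0$. By Lemma 3, the number of $\eps'$ with $d_1=1$ is odd, and the number with $d_1=d_\infty=1$ has the parity of $w_i+1$. Therefore
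$$\alpha_i\equiv w_i \pmod 2.$$

Delete the indices one at a time, using $\tau=\tau_i+2\alpha_i$ at each step. Every interlaced pair is counted once, and the empty matrix has $\tau=1$. Hence $\tau\equiv 1+2q\equiv(-1)^q \pmod 4$. Since $\sum_i w_i=2q$ is even, Lemma 2 gives
$$N\equiv(1-2c)\,\tau\equiv(-1)^{c+q}\pmod 4. \eqno\Box$$

\bigbreak

\noindent {\bf Remark.} The last proof shows that a crossing $i$ of a knot is odd exactly when $\alpha_i$ is odd. Thus the parity that defines the self-linking invariant of \cite{K} also governs the count of four-colorings.

\section{Examples}

We write a two-component diagram as a pair of cyclic words.

\bigbreak

First take $D_m=(1\,2\cdots m)(1\,2\cdots m)$, with $m\geq 1$. Follow the pair of colors on the two strands. A crossing interchanges two distinct colors, and it replaces a pair $(a,a)$ by any pair $(b,b)$ with $b\neq a$. Taking the trace of the $m$-th power of this transfer matrix gives
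$$[D_m]_4=3^m-3 \quad (m \mbox{ odd}), \qquad [D_m]_4=3^m+15\quad (m\mbox{ even}).$$
For $m=1,\dots,7$ the values are $0$, $24$, $24$, $96$, $240$, $744$, $2184$, in agreement with Theorem 1. The diagram $D_1$ is the flat virtual Hopf link. It is uncolorable, since each of its two arcs would have to differ in color from itself.

\bigbreak

The Petersen diagram is $P=(1\,2\,3\,4\,5)(1\,3\,5\,2\,4)$. It is uncolorable \cite{K}, for the following reason. In a coloring, the arcs of any one color join up into circuits. Such a circuit changes component at each crossing it meets, and it meets no crossing twice. Its length is therefore even and at most five. The length cannot be two, because no two crossings are consecutive on both components. Hence every circuit has four arcs. This is impossible, as $P$ has ten arcs.

\bigbreak

Our third example is
$$Q=(a\,d\,e\,b\,f\,d\,c\,e\,f)(a\,b\,c),$$
which has three mixed crossings and three self-crossings. To color it, start just after the crossing $a$. Give the arcs of the first component the colors $1,0,2,3,0,1,2,0,3$, and give those of the second the colors $3,2,1$. This is a $4$-coloring.

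There is no $3$-coloring of $Q$. To see this, form the cubic graph whose vertices are the passages, with one edge for each arc and one edge joining the two passages of each crossing. A $3$-coloring of $Q$ would give a proper $3$-edge-coloring of this graph, by assigning to each crossing the color that is absent there. But this graph is the Petersen graph with one vertex expanded into a triangle, and it has no such edge coloring.

\bigbreak

To obtain all the required values of $m$ we use a form of Isaacs' dot product \cite{I}. Cut one arc in each component of $P$. The result is a tangle $P'$ with two strands, four free ends and five crossings.

\bigbreak

\noindent {\bf Lemma 4.} In any coloring of $P'$, the four free ends are colored as at a single crossing. That is, there are colors $a\neq b$ such that each strand has one end colored $a$ and the other colored $b$.

\bigbreak

\noindent {\bf Proof.} Each color occurs an even number of times at each crossing, and so it occurs on an even number of the four free ends. If the two ends of one strand had the same color, then so would the two ends of the other, and we would obtain a coloring of $P$. Hence the ends of the first strand have distinct colors $a$ and $b$. By parity, the ends of the second strand have the same two colors. $\hfill\Box$

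\bigbreak

\noindent {\bf Proof of Theorem 2.} The first part is Theorem 0. If $m\equiv 3\pmod 4$, then Theorem 1 gives $[D]_4\equiv 8 \pmod{16}$, so $D$ has a $4$-coloring.

It remains to construct the examples. Let $D$ have two components. Replace one of its mixed crossings by $P'$, splicing one strand of $P'$ into each component. The new diagram has two components, four more mixed crossings, and no new self-crossings. By Lemma 4, any $n$-coloring of it yields an $n$-coloring of $D$.

Repeating this operation, starting from $Q$, gives a diagram with no $3$-coloring for each $m\equiv 3\pmod 4$. Starting from $D_1$, it gives an uncolorable diagram without self-crossings for each $m\equiv 1\pmod 4$. $\hfill\Box$

\section{Colorings and Cubic Graphs}

The cubic graph that we built from $Q$ can be built from any diagram in which every component meets a crossing. The components become the circuits of a $2$-factor, and the crossings become the complementary perfect matching. Conversely, a cubic graph with a chosen $2$-factor determines a Gauss code. This is the translation described in Section 5.1 of \cite{K}.

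\subsection{Cycle Double Covers and Perfect Matchings}

By a {\em cycle} we mean a possibly empty subgraph in which every vertex has even degree. A {\em cycle double cover} is a list of cycles that together cover every edge exactly twice.

\bigbreak

\noindent {\bf Theorem 4.} Let $G$ be a cubic graph with a $2$-factor $F$ consisting of two circuits, which may have chords. Suppose that $m$ edges join the two circuits, and that $m\not\equiv 1\pmod 4$. Then:
\begin{enumerate}
\item $G$ has a cycle double cover by five cycles, one of which is $F$.
\item The edges of $G$ can be covered by four perfect matchings.
\item The edges of $G$ can be covered by cycles of total length $\frac{4}{3}|E(G)|$, which is the least value possible for a cubic graph.
\end{enumerate}

\bigbreak

\noindent {\bf Proof.} By Theorem 2, the diagram of $(G,F)$ has a $4$-coloring. For each color $a$, let $Z_a$ consist of the edges of $F$ colored $a$, together with the matching edges whose crossings carry the color $a$. Every vertex has degree $0$ or $2$ in $Z_a$. The four cycles $Z_a$ cover each edge of $F$ once and each matching edge twice. Adding $F$ to the list proves the first part.

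Let $M_a$ consist of the edges of $F$ colored $a$, together with the matching edges whose crossings do not carry the color $a$. Every vertex lies on exactly one edge of $M_a$. These four perfect matchings cover $G$.

The total length of the $Z_a$ is $2|V(G)|=\frac43|E(G)|$. In any cover by cycles, the three edges at a vertex are covered an even number of times in total, and hence at least four times. So no cover is shorter. $\hfill\Box$

\bigbreak

\noindent {\bf Remark.} The passage from the first part to the other two is known; see Steffen \cite{S}. If $F$ is not required to belong to the cover, then a double cover by five cycles exists for all bridgeless graphs of this kind, by a theorem of Huck and Kochol \cite{HK}. The Petersen graph, with $m=5$, satisfies none of the three conclusions.

\subsection{Permutation Graphs}

A {\em permutation graph} is a cubic graph with a $2$-factor consisting of two chordless circuits. Its diagram has two components and no self-crossings, and its order is $2m$.

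\bigbreak

\noindent {\bf Corollary.} There is a permutation graph of order $v\geq 6$ whose defining $2$-factor belongs to no cycle double cover if and only if $v\equiv 2\pmod 8$.

\bigbreak

\noindent {\bf Proof.} If $v=2m$ is not congruent to $2$ modulo $8$, apply Theorem 4.

For the converse, suppose that the $2$-factor $F$ belongs to a cycle double cover. The remaining cycles cover each edge of $F$ once and each matching edge twice. Give each of these cycles its own color. The two cycles that contain a given matching edge continue, at each of its ends, along the two different edges of $F$. This is a coloring of the diagram. Hence the uncolorable diagrams in the third part of Theorem 2 supply the required graphs. $\hfill\Box$

\bigbreak

\noindent {\bf Remark.} A {\em permutation snark} is a permutation graph with no proper $3$-edge-coloring. Permutation snarks exist for every order $v \equiv 2 \pmod 8$ with $v \geq 10$; see M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}. To our knowledge it is open whether one exists of order congruent to $6$ modulo $8$. We have not settled that question, since Theorem 2 produces four colors and not three. The diagram $Q$ shows that a proof for three colors would have to use the absence of self-crossings. What the Corollary shows is that a permutation snark of order $6$ modulo $8$ would have a cycle double cover containing its defining $2$-factor, unlike the examples of \cite{BGHM,HH}.

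\end{document}
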